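\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\mh}{\hat m}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{{\cal G}}
\newcommand{\rb}{\bar\rho}

\title{$\eta'(\eta)\to\gamma\gamma$: A Superconvergent Sum Rule\\
for the Gluonic Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Because of the colour $U_A(1)$ anomaly, the PCAC formula for
$\eta'(\eta)\to\gamma\gamma$ contains a gluonic term which the chiral Ward
identities leave undetermined. We show that high-energy behaviour fixes this
term in terms of the pseudoscalar spectrum. The annihilation contribution to
the two-photon form factor of a quark pseudoscalar density falls faster than
$1/s$, to all orders in the standard power counting for exclusive amplitudes.
It therefore obeys a superconvergence relation, with real photons and massive
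quarks. Combined with two Weinberg-type relations for two-point functions,
this expresses the on-shell gluonic term through three renormalisation group
invariant spectral integrals. No subtraction constant, pole dominance,
extrapolation to the mass shell or $1/N_c$ expansion is involved. If the
$\pi^0$, $\eta$ and $\eta'$ saturate the sum rules, the gluonic term vanishes,
however large the anomalous part of the $\eta'$ mass. We also obtain sum rules
for both scale-invariant OZI-violating couplings that enter the
next-to-leading-order large-$N_c$ chiral description of these decays.
\end{abstract}

\section{Principal Results}

The theory of $\eta'(\eta)\to\gamma\gamma$ developed by Shore and Veneziano
\cite{SV}, and extended to massive quarks by Shore \cite{S00,Tale}, rests on a
decay formula and a generalised Dashen formula:
\begin{align}
f^{a\alpha}g_\alpha+6A\,g_{G\gamma\gamma}\,\delta_{a0}
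 &=a^a_{\rm em}\frac{\alpha_{\rm em}}{\pi},\label{decay}\\
f^{a\alpha}m_\alpha^2f^{b\alpha}
 &=-(M\Phi)_{ab}+36A\,\delta_{a0}\delta_{b0}.\label{dashen}
\end{align}
Here $a=0,3,8$, the index $\alpha$ is summed over $\pi^0,\eta,\eta'$, and
$a^a_{\rm em}=4,1,1/\sqrt3$. The two-photon widths are
$\Gamma_\alpha=m_\alpha^3g_\alpha^2/64\pi$. The matrices $M$ and $\Phi$ contain
the quark masses and condensates, and $A$ parametrises the topological
susceptibility $\chi(0)$.

These formulae have two limitations. They relate to physical particles only
after pole dominance and a smooth extrapolation from $k^2=0$ to
$m_{\eta'}^2$ have been assumed. More seriously, $g_{G\gamma\gamma}$ is
unknown, so the singlet formula predicts nothing. Ref.~\cite{Tale} conjectures
that it is small because it is both OZI suppressed and renormalisation group
(RG) invariant. In later work it is fitted \cite{S06}, as is its counterpart
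in large-$N_c$ chiral perturbation theory \cite{KL,BS,LYZ}. The purpose of
this paper is to supply the missing equation.

We consider three-flavour QCD with $m_u=m_d=\mh$ and arbitrary $m_s$, to
lowest order in $\alpha_{\rm em}$. Let $P_q=\bar q\,i\gamma_5q$ and
$P_{\ell,3}=(P_u\pm P_d)/\sqrt2$. From now on $\alpha=\eta,\eta'$. Define the
on-shell couplings
\begin{equation}
h_\pi=\la0|P_3|\pi^0\ra,\qquad h^\ell_\alpha=\la0|P_\ell|\alpha\ra,\qquad
h^s_\alpha=\la0|P_s|\alpha\ra,
\end{equation}
and write $(h^s_\eta,h^s_{\eta'})=h_s(-\sin\phi,\cos\phi)$. Let $\rho_{ab}$ be
the spectral function of $\la P_aP_b\ra$, and $\rho_{a\gamma}$ that of the
form factor $\la\gamma\gamma|P_a|0\ra$. A bar means that the $\pi^0$, $\eta$
and $\eta'$ poles have been removed. We derive the sum rules
\begin{align}
\sum_\alpha(h^\ell_\alpha)^2&=h_\pi^2\,(1-\e_1),\label{sr1}\\
\sum_\alpha h^\ell_\alpha h^s_\alpha&=-h_\pi h_s\,\e_2,\label{sr2}\\
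\sum_\alpha h^\ell_\alpha g_\alpha&=\tfrac53\,h_\pi g_\pi\,(1-\e_3),\label{sr3}
\end{align}
in which
\begin{align}
h_\pi^2\,\e_1&=\int_0^{s_0}\!ds\,(\rb_{\ell\ell}-\rb_{33})+r_1,\label{e1}\\
h_\pi h_s\,\e_2&=\int_0^{s_0}\!ds\,\rb_{\ell s}+r_2,\label{e2}\\
\tfrac53h_\pi g_\pi\,\e_3&=\int_0^{s_0}\!ds\,
 \bigl(\rb_{\ell\gamma}-\tfrac53\rb_{3\gamma}+\rho_V\bigr)+r_3.\label{e3}
\end{align}
The term $\rho_V$ comes from graphs in which a photon sits alone on a quark
loop, as in $\omega$--$\phi$ mixing. It is defined in section 5.1 and vanishes
identically for $m_s=\mh$. The content of the sum rules lies in the size of
the remainders at large $s_0$:
\begin{align}
r_1&=O(s_0^{-1})+O(\mh)+O(\mh^2s_0),\nonumber\\
r_2&=O(s_0^{-1})+O\bigl(m_s\alpha_s^2(s_0)\bigr)+O(\mh s_0),\label{tails}\\
r_3&=O(s_0^{-1/2})+O\bigl(\mh\,\alpha_s^2(s_0)\bigr).\nonumber
\end{align}
We use hadronic units and omit logarithms multiplying inverse powers of
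$s_0$. For $\mh=0$ we may send $s_0\to\infty$ in all three. In the
two-photon sum rule we may do so for any quark masses.

The first two relations are of a familiar type \cite{W,GL,M00}. The third is,
to our knowledge, new, and it is the one which determines the gluonic term.

The non-strange combination of the decay constants in (\ref{decay}) is
$f^{\ell\alpha}=f^{0\alpha}/3+f^{8\alpha}/\sqrt3$. Using physical, on-shell
couplings, define
\begin{equation}
\G=\tfrac53f_\pi g_\pi-\sum_\alpha f^{\ell\alpha}g_\alpha.\label{Gdef}
\end{equation}
According to (\ref{decay}), $\G=2A\,g_{G\gamma\gamma}$. It is the quantity
that a fit to the widths measures. It differs from the zero-momentum vertex of
\cite{Tale} only by the corrections which are neglected there. Our main
result is
\begin{equation}
(f^{\ell\eta},f^{\ell\eta'})
 =\frac{f_\pi\,(\cos\phi,\sin\phi)}{\sqrt{1-\e_1-\e_2^2}},\qquad
\boxed{\;\G=\tfrac53f_\pi g_\pi\,
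 \frac{\e_3-\e_1-\kappa\e_2-\e_2^2}{1-\e_1-\e_2^2}\;}\label{main}
\end{equation}
where $\kappa=3g_s/5g_\pi$ and $g_s=g_{\eta'}\cos\phi-g_\eta\sin\phi$.

The result is simplest when all three quarks are massless. With
$P_0=(P_u+P_d+P_s)/\sqrt3$, let
\begin{equation}
\delta_1=\frac1{h_\pi^2}\int_0^\infty\!ds\,(\rb_{00}-\rb_{33}),\qquad
\delta_3=\frac1{h_\pi g_\pi}\int_0^\infty\!ds\,
 \Bigl(\sqrt{\tfrac38}\,\rb_{0\gamma}-\rb_{3\gamma}\Bigr).\label{deltas}
\end{equation}
Both integrals converge like a power, and
\begin{equation}
f^{0\eta'}g_{\eta'}=a^0_{\rm em}\frac{\alpha_{\rm em}}{\pi}\,
 \frac{1-\delta_3}{1-\delta_1},\qquad
g_{\eta'}=\sqrt{\frac83}\,\frac{\alpha_{\rm em}}{\pi f_\pi}\,
 \frac{1-\delta_3}{\sqrt{1-\delta_1}}.\label{chiral}
\end{equation}
Neither $A$ nor $m_{\eta'}$ appears. Giving the $\eta'$ a mass therefore does
not by itself generate a gluonic term. Such a term requires a difference
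between the singlet and octet channels in the \emph{rest} of the spectrum.

The Dashen formula also has an on-shell counterpart, free of condensates:
\begin{equation}
\chi(0)=-\frac{f_\pi^2m_\pi^2}{4}\Biggl[1-\frac{m_\pi^2}{h_\pi^2}
 \biggl(\sum_\alpha\frac{(h^\ell_\alpha)^2}{m_\alpha^2}
 +\int_0^\infty\frac{ds}{s}(\rb_{\ell\ell}-\rb_{33})\biggr)\Biggr].\label{chi}
\end{equation}
This uses only standard ingredients. Eq.~(\ref{sr1}) constrains the total
strength of the pole terms in it.

The derivation uses two general properties of QCD amplitudes.
\begin{enumerate}
\item[(i)] Each class of quark-line contractions is analytic in the $s$ plane
cut along the positive axis. For $m_s=\mh$ we need this only for linear
combinations of physical amplitudes.
\item[(ii)] At large complex $s$, two-point functions obey the operator
product expansion (OPE), and form factors obey the power counting for
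exclusive amplitudes stated in section 5.2.
\end{enumerate}
These are the usual foundations of finite-energy sum rules and of
factorisation. They are not theorems of axiomatic field theory, and our
results have the same standing. As in \cite{Tale}, we treat the $\eta$ and
$\eta'$ as narrow. A finite width affects only the division of a spectral
function into pole and remainder.

Section 2 obtains (\ref{main}) and (\ref{chiral}) from the sum rules.
Sections 3 and 4 discuss earlier work and applications. The sum rules
themselves are derived in section 5.

\section{$U_A(1)$ PCAC on the Mass Shell}

The decay constants in (\ref{decay}) are defined through the pseudoscalar
densities $\phi_5^b=\bar q\gamma_5T^bq$. Up to a common phase
\cite{Tale,S06},
\begin{equation}
\sum_{n=\pi^0,\eta,\eta'}f^{an}\la0|\phi_5^b|n\ra=\Phi_{ab}.
\end{equation}
Pass to the generators
\begin{equation}
T^\ell=\tfrac13{\bf1}+\tfrac1{\sqrt3}T^8={\rm diag}(\tfrac12,\tfrac12,0),
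\qquad
T^s=\tfrac1{\sqrt2}\bigl(\tfrac13{\bf1}-\tfrac2{\sqrt3}T^8\bigr)
 ={\rm diag}(0,0,\tfrac1{\sqrt2}).\label{basis}
\end{equation}
In the basis $(3,\ell,s)$ the matrix $\Phi$ is diagonal, with
$\Phi_{\ell\ell}=\Phi_{33}$. With the normalisation $f^{3\pi}=f_\pi$, and
regarding $\alpha$ as a two-component vector index, we have
\begin{equation}
f^\ell\cdot h^\ell=f_\pi h_\pi,\qquad f^\ell\cdot h^s=0.\label{fdef}
\end{equation}
This definition presupposes that $h^\ell$ and $h^s$ are linearly independent.

Set $z=h^\ell/h_\pi$ and introduce the orthonormal vectors
$n=(\cos\phi,\sin\phi)$ and $t=(-\sin\phi,\cos\phi)$. Choose the phases of the
states so that $z\cdot n>0$. Then (\ref{fdef}) gives
$f^\ell=f_\pi n/(z\cdot n)$. The first two sum rules say that
$z^2=1-\e_1$ and $z\cdot t=-\e_2$, so
\begin{equation}
(z\cdot n)^2=1-\e_1-\e_2^2.
\end{equation}
This is the first equation in (\ref{main}). Next, expand
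$z\cdot g=(z\cdot n)(n\cdot g)-\e_2g_s$ and use (\ref{sr3}):
\begin{equation}
f^\ell\cdot g=f_\pi\frac{(z\cdot n)(n\cdot g)}{(z\cdot n)^2}
 =\tfrac53f_\pi g_\pi\,\frac{1-\e_3+\kappa\e_2}{1-\e_1-\e_2^2}.
\end{equation}
Substitution in (\ref{Gdef}) gives the formula for $\G$.

In the chiral limit the $\eta$ is an octet state, with coupling $h_\pi$ to
$P_8$ and $g_\eta=g_\pi/\sqrt3$. Write $h_0=\la0|P_0|\eta'\ra$ and
$P_\ell=\sqrt{2/3}\,P_0+\sqrt{1/3}\,P_8$. Flavour symmetry gives
$\e_1=\frac23\delta_1$ and $\e_3=\frac45\delta_3$, and (\ref{sr1}),
(\ref{sr3}) become
\begin{equation}
h_0^2=h_\pi^2(1-\delta_1),\qquad
h_0\,g_{\eta'}=\sqrt{\tfrac83}\,h_\pi g_\pi(1-\delta_3).\label{srchiral}
\end{equation}
Since $f^{0\eta'}=\sqrt6f_\pi h_\pi/h_0$, and
$f_\pi g_\pi=\alpha_{\rm em}/\pi$ is exact in this limit, we obtain
(\ref{chiral}).

\section{Phenomenology}

We first compare with the closest earlier treatments.

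Shore's later analysis \cite{S06} has five equations for six unknowns. It
closes the system by setting $A$ equal to the Yang--Mills susceptibility, and
finds $g_{G\gamma\gamma}$ consistent with zero. The identification of $A$ is a
leading-order $1/N_c$ approximation, while the gluonic term is itself a
$1/N_c$ effect. Eq.~(\ref{main}) needs no such input.

The dispersive anomaly sum rule for the singlet axial current \cite{KKOT}
contains scale-dependent decay constants and the matrix element
$\la0|G\tilde G|\gamma\gamma\ra$. The latter is given a subtracted dispersion
relation, and its net contribution is extracted from the measured widths. Our
sum rules involve neither the singlet current nor $G\tilde G$.

Nearest in method is Moussallam's study \cite{M95} of the same three-point
function in the chiral limit. He noted that the singlet and octet functions
have the same leading OPE when all three momenta are large, and modelled both
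by resonances. That limit does not constrain the residues at the real-photon
point. His parameters $a,c$ (for $\pi,\pi'$) and $a',c'$ (for their singlet
partners) are related only through large $N_c$, and $g_{\eta'}$ is taken from
experiment. We use a different limit, large $s$ at fixed photon virtualities.
In his parametrisation it imposes the additional condition $a'+c'=a+c$.

The measured widths already constrain the $\e_i$. From (\ref{sr1}),
(\ref{sr3}) and the Cauchy--Schwarz inequality,
\begin{equation}
\frac{|1-\e_3|}{\sqrt{1-\e_1}}\le
\frac{3\sqrt{g_\eta^2+g_{\eta'}^2}}{5g_\pi}=0.951\pm0.018.\label{CS}
\end{equation}
We have used $\Gamma_\eta=0.510(26)$~keV and $\Gamma_{\eta'}=4.28(19)$~keV,
as in \cite{Tale}, and $\Gamma_\pi=7.80(12)$~eV \cite{PrimEx}. These give
\[
g_\pi=0.0253(2),\qquad g_\eta=0.0250(6),\qquad g_{\eta'}=0.0313(7)
\qquad({\rm GeV}^{-1}).
\]
Saturation by the three poles would make the left side of (\ref{CS}) equal to
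one. The data thus favour a contribution of at least a few per cent from other
states. Isospin breaking, which we have omitted, affects $g_\pi$ by about two
per cent \cite{M95}.

It is still useful to examine the approximation $\e_1=\e_2=\e_3=0$. Then
$\G=0$, $f^\ell=f_\pi n$ and $f^s=f_st$ for some $f_s$. This is the
quark-flavour scheme of Feldmann, Kroll and Stech \cite{FKS}, with
$f_q=f_\pi$. They obtain it by applying the OZI rule to the $\eta$ and $\eta'$
couplings. Here it follows if the OZI rule holds for the remaining spectral
integrals, with no assumption about the couplings of the $\eta$ and $\eta'$.

If we also accept (\ref{decay}) and (\ref{dashen}), their components in the
basis (\ref{basis}) give
\begin{gather}
n\cdot g=\tfrac53g_\pi,\qquad f_sg_s=\tfrac{\sqrt2}3f_\pi g_\pi,\qquad
4A=f_\pi^2\bar M^2,\nonumber\\
2\sqrt2A=f_\pi f_s(m_{\eta'}^2-m_\eta^2)\sin\phi\cos\phi,
\end{gather}
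where $\bar M^2=m_\eta^2\cos^2\phi+m_{\eta'}^2\sin^2\phi-m_\pi^2$. Eliminating
$A$ and $f_s$,
\begin{equation}
\frac{g_\alpha}{g_\pi}=n_\alpha\Bigl(1+\frac23\,
 \frac{m_\alpha^2-m_\pi^2}{\bar M^2}\Bigr).\label{pred}
\end{equation}
The observed ratio $g_{\eta'}/g_\eta$ fixes $\phi=(38.4\pm1.1)^\circ$, close
to the angle found in \cite{FKS}. With $f_\pi=92.2$~MeV we get
$A\simeq(182~{\rm MeV})^4$, compared with the Yang--Mills value
$(180~{\rm MeV})^4$ quoted in \cite{Tale}. The overall size of the amplitudes
is then predicted: $g_\eta/g_\pi=1.07$ and $g_{\eta'}/g_\pi=1.34$, against the
observed $0.99$ and $1.24$. The $8\%$ excess measures the combined error of
these approximations. It does not show that each $\e_i$ is separately small.

\section{Related Processes}

The argument of section 5.2 requires only that the photon virtualities stay
fixed as $s$ grows. For $p_1^2,p_2^2\le0$, the transition form factors
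therefore satisfy
\begin{equation}
\sum_\alpha h^\ell_\alpha\,g_\alpha(p_1^2,p_2^2)
 =\tfrac53h_\pi\,g_\pi(p_1^2,p_2^2)\bigl[1-\e_3(p_1^2,p_2^2)\bigr],
\end{equation}
with $\e_3$ given by the corresponding integral (\ref{e3}). Convergence is not
uniform in the virtualities, and $s_0$ must be large compared with both. This
constrains models which use towers of pseudoscalars for light-by-light
scattering in the muon $g-2$.

The couplings $h^{\ell,s}_\alpha$ are accessible in lattice QCD \cite{RQCD}.
Only their ratios enter, so the continuum renormalisation factor cancels.
Together with the widths they determine the three integrals separately.

\section{Theory}

We now derive (\ref{sr1})--(\ref{tails}) and (\ref{chi}). We first isolate the
annihilation amplitude and then bound it at large $s$. After that we treat the
two-point functions and the connection with chiral Lagrangians.

\subsection{Quark-Line Decomposition}

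With $s=k^2$ and $k=p_1+p_2$, define
\begin{align}
\Pi_{ab}(s)&=i\int d^4x\,e^{ikx}\la0|T\,P_a(x)P_b(0)|0\ra,\\
\la\gamma\gamma|P_a(0)|0\ra&=-i\,T_a(s)\,\varepsilon_{\lambda\rho\mu\nu}\,
 p_1^\mu p_2^\nu\,\varepsilon_1^\lambda\varepsilon_2^\rho.
\end{align}
Phases are chosen so that a state $j$ contributes $h^a_jh^b_j/(m_j^2-s)$ to
$\Pi_{ab}$ and $h^a_jg_j/(m_j^2-s)$ to $T_a$. The spectral functions are the
imaginary parts divided by $\pi$.

Sort the Wick contractions according to how the three vertices are
distributed among closed quark loops. Each class includes arbitrary gluon
exchanges and sea-quark loops. For $q=u,d$,
\begin{equation}
T_q=e_q^2K+e_qL+N+N'.\label{classes}
\end{equation}
The four classes are:
\begin{itemize}
\item $K$: all three vertices lie on one loop.
\item $L$: one photon shares a loop with $P_q$, and the other is alone.
\item $N$: the two photons share a loop, and $P_q$ is alone.
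\item $N'$: the three vertices lie on different loops.
\end{itemize}
The charges on loops other than that of $P_q$ are included in $L$, $N$ and
$N'$. Since $m_u=m_d$, the four functions are the same for $u$ and $d$. Hence
\begin{equation}
\sqrt2\,T_\ell=\tfrac59K+\tfrac13L+2N+2N',\qquad \sqrt2\,T_3=\tfrac13K+L.
\end{equation}
Eliminating $K$ gives
\begin{equation}
T_\ell-\tfrac53T_3+V=\sqrt2\,N,\qquad
V\equiv\tfrac{2\sqrt2}3L-\sqrt2\,N'.\label{Nid}
\end{equation}
We set $\rho_V={\rm Im}\,V/\pi$, including any pole terms.

A loop carrying only a photon vertex is summed over flavours with weight
$e_q$. The sum is one third of the difference between a light and a strange
loop. Thus $L$ is of first order in $m_s-\mh$, $N'$ is of second order, and
$V=0$ for degenerate quarks. The function $L$ belongs to the non-singlet
channel, so $\eta$ and $\eta'$ poles enter $V$ only through $N'$, where they
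need two vector-channel OZI violations. The sum rule itself does not require
$V$ to be small.

The analogous identities for the two-point functions are
\begin{equation}
\Pi_{\ell\ell}-\Pi_{33}=2\,\Pi_{ud},\qquad \Pi_{\ell s}=\sqrt2\,\Pi_{us}.
\label{Piid}
\end{equation}

\subsection{$\eta'(\eta)\to\gamma\gamma$ from Superconvergence}

For real photons, large $s$ is not a short-distance limit, and the local OPE
does not apply. We need the power counting for exclusive amplitudes
\cite{LS,CFS,Collins}, which we use in the following form.

Let $Q^2=|s|$ and let $\Lambda$ be a hadronic scale. In each momentum region, a
graph separates into a hard subgraph $H$ containing $P_q$, at most two jets
$J_1,J_2$, and a soft subgraph $S$. Photon $i$ either attaches directly to $H$
or is the external line of $J_i$. The jets communicate only through $H$ or $S$.
The hard subgraph is perturbative and can be expanded in the quark masses.
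The other subgraphs contain the non-perturbative physics, including chiral
symmetry breaking.

Soft momenta are at most of order $\Lambda$. To include end-point regions we
allow jet virtualities as large as $\Lambda Q$ \cite{BPS}, which is the least
favourable case. After the gauge Ward identities have been applied to the
longitudinal gluons, the contribution of a region to $T_q$ is bounded, up to
logarithms, by a constant times
\begin{equation}
\frac1Q\Bigl(\frac\Lambda Q\Bigr)^{p/2},\qquad
p=\sum_{\rm jets}(\nu_i-1)+q_J+3q_H+2b_H+2\nu_m.\label{count}
\end{equation}
The integers in (\ref{count}) count the following:
\begin{itemize}
\item $\nu_i$: quark and transverse gluon lines joining $J_i$ to $H$;
\item $q_J$ and $q_H$: soft quark attachments to the jets and to $H$;
\item $b_H$: soft gluon attachments to $H$;
\item $\nu_m$: quark mass insertions in $H$.
\end{itemize}
If there is just one jet, a boost along its direction merges it with $S$ into
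a single subgraph of virtuality $\Lambda^2$. Ordinary twist counting then
applies. With $\nu$ physical lines leaving $H$,
\begin{equation}
p\ge2(\nu-1)+2\nu_m\qquad\text{(one jet).}\label{twist}
\end{equation}

As a check, consider $K$. It has regions with $p=2$: a mass insertion in $H$,
a quark--antiquark jet, and a soft quark exchanged between two single-quark
jets. These account for the $m\ln^2(-s/m^2)/s$ behaviour of the one-loop
triangle. For $K$ the $1/s$ term is allowed even at $\mh=0$, because chirality
can flip in the jet or in the soft subgraph.

We now show that in $N$ \emph{every region has $p\ge4$, except for the purely
hard region with one mass insertion}.

Call the loop through $P_q$ the $v$ line. The two photon vertices divide the
other loop into two arcs, $a$ and $b$. Each arc is a continuous quark line
from photon 1 to photon 2. The lines $v$, $a$, $b$ have no propagator in
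common.

Suppose first that $H$ contains no mass insertion on $v$. If $v$ lay entirely
in $H$, its trace would contain $\gamma_5$, some number $r$ of gluon vertices
and $r+1$ massless propagators. That is an odd number of Dirac matrices, so
the trace would vanish. At least two $v$ lines therefore leave $H$. There are
three cases.
\begin{enumerate}
\item \emph{No jets.} The $v$ lines enter $S$. Hence $q_H\ge2$ and $p\ge6$.
\item \emph{One jet.} One photon is in the jet and the other is in $H$, so
each arc crosses the boundary of $H$. With the two $v$ lines this gives
$\nu\ge4$, and (\ref{twist}) gives $p\ge6$.
\item \emph{Two jets.} Each arc must leave $J_1$ and enter $J_2$. Each of
these four crossings leads either to $H$ or to $S$, and so adds one to
$\nu_1+\nu_2+q_J$. Each $v$ line leaving $H$ adds at least one more unit to $p$.
Hence $p\ge4+2-2=4$.
\end{enumerate}

Suppose next that $H$ contains a mass insertion on $v$, so that $\nu_m\ge1$.
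The arcs are counted as before.
\begin{enumerate}
\item \emph{No jets.} Any soft attachment or further mass insertion gives
$p\ge4$. The only other possibility is the purely hard region with
$\nu_m=1$, which has $p=2$.
\item \emph{One jet.} The arcs give $\nu\ge2$, so $p\ge2+2=4$.
\item \emph{Two jets.} The arcs give four crossings, so $p\ge4-2+2=4$.
\end{enumerate}
This exhausts the regions.\footnote{If (\ref{count}) is used for the one-jet
regions in place of (\ref{twist}), one finds $p\ge3$. This still implies
superconvergence, with $s_0^{-1/4}$ in place of $s_0^{-1/2}$ in $r_3$.}

In the purely hard region the two loops must exchange at least two gluons,
since a loop with a single gluon vertex has zero colour trace. Its
contribution therefore starts at order $\alpha_s^2$. It is infrared finite,
because an infrared divergence would signal another region with $p=2$. Since
$\mh P_q$ and the electromagnetic current are RG invariant, its logarithms are
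absorbed in the running mass and coupling. We conclude that
\begin{equation}
N(s)=\frac{\mh^2(-s)}{\mh(\mu^2)}\;
 \frac{C\,\alpha_s^2(-s)+O(\alpha_s^3)}{s}+O\bigl(|s|^{-3/2}\bigr).\label{Nasy}
\end{equation}
Here $\mu$ is the renormalisation scale of $P_q$, and $C$ is a number whose
value is not needed. In particular $sN(s)\to0$ for any quark masses. At
$\mh=0$ the first term is absent to all orders in $\alpha_s$.

Cauchy's theorem in the cut disc $|s|\le s_0$ now gives
\begin{equation}
\frac1\pi\int_0^{s_0}\!ds\;{\rm Im}\,N(s)
 =-\frac1{2\pi i}\oint_{|s|=s_0}\!ds\,N(s)
 =O(s_0^{-1/2})+O\bigl(\mh\,\alpha_s^2(s_0)\bigr).\label{FESR}
\end{equation}
By (\ref{Nid}), $\sqrt2$ times the left side equals
\[
\sum_\alpha h^\ell_\alpha g_\alpha-\tfrac53h_\pi g_\pi
+\int_0^{s_0}\!ds\,\bigl(\rb_{\ell\gamma}-\tfrac53\rb_{3\gamma}+\rho_V\bigr).
\]
This establishes (\ref{sr3}) and (\ref{e3}), with the stated bound on $r_3$.

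\subsection{Two-Point Functions and the Renormalisation Group}

For $q\ne q'$, the Wilson coefficients of $\Pi_{qq'}$ respect separate chiral
rotations of the two flavours, to all orders in perturbation theory. Each term
in the OPE must therefore supply a chirality flip for $q$ and another for $q'$.
A flip comes from a quark mass or from a pair of quark fields in the operator.
Below dimension six the only possibilities are
\begin{equation}
\Pi_{qq'}=C_0\,m_qm_{q'}\Bigl[1+O\Bigl(\frac{m^2}{s}\Bigr)\Bigr]
 +C_1\,\frac{m_q\la\bar q'q'\ra+m_{q'}\la\bar qq\ra}{s}+O(s^{-2}),\label{OPE}
\end{equation}
where $m$ stands for any quark mass. In both terms the two quark lines
exchange at least two hard gluons. Since $m_qm_{q'}\Pi_{qq'}$ is RG invariant,
$C_0$ and $C_1$ are of order $\alpha_s^2(-s)$, multiplied by positive powers of
the decreasing ratio $m(-s)/m(\mu^2)$.

No contact term modifies (\ref{OPE}). In a mass-independent scheme respecting
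the chiral Ward identities, the relevant counterterms in the complex mass
source ${\cal M}$ are
\[
{\rm tr}\,\partial_\mu{\cal M}^\dagger\partial^\mu{\cal M},\qquad
{\rm tr}({\cal M}^\dagger{\cal M})^2,\qquad
({\rm tr}\,{\cal M}^\dagger{\cal M})^2.
\]
For ${\cal M}={\rm diag}(m_q+ip_q)$ these are even in each pseudoscalar source
$p_q$. None contains a term linear in both $p_q$ and $p_{q'}$.

We apply the contour integral (\ref{FESR}) to (\ref{OPE}) and use
(\ref{Piid}). For $\Pi_{ud}$ the three terms give $O(\mh^2s_0)$, $O(\mh)$ and
$O(s_0^{-1})$. For $\Pi_{us}$ the terms containing $\mh$ give at most
$O(\mh s_0)$, the term in $m_s\la\bar uu\ra$ gives $O(m_s\alpha_s^2(s_0))$,
and the rest gives $O(s_0^{-1})$. This proves (\ref{sr1}), (\ref{sr2}),
(\ref{e1}), (\ref{e2}) and the remaining bounds in (\ref{tails}).

Eq.~(\ref{OPE}) also shows that $\Pi_{ud}\to0$, so its dispersion relation
needs no subtraction. The off-diagonal flavour component of the zero-momentum
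anomalous Ward identity \cite{Tale} is $\chi(0)=m_um_d\,\Pi_{ud}(0)$. Thus
\begin{equation}
\chi(0)=\frac{\mh^2}2\int_0^\infty\frac{ds}s\,(\rho_{\ell\ell}-\rho_{33}).
\end{equation}
Separating the poles and using the exact relation
$2\mh h_\pi=\sqrt2f_\pi m_\pi^2$ gives (\ref{chi}).

All the densities $P_a$, including the singlet, are renormalised by the same
factor $Z_m^{-1}$. This cancels in $\phi$, in the $\e_i$ and in the
$\delta_i$. Every quantity in (\ref{main}) and (\ref{chiral}) is therefore RG
invariant. The anomalous dimension of the singlet axial current never enters.

\subsection{Chiral Lagrangians and the OZI Rule}

At next-to-leading order, the large-$N_c$ chiral Lagrangian describes these
decays with three OZI-violating couplings $\Lambda_{1,2,3}$ \cite{KL}. Let $F^0$
be the singlet axial-current decay constant, normalised to equal $f_\pi$ at
$N_c=\infty$. In the chiral limit, to first order in $1/N_c$,
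\begin{equation}
\frac{F^0}{f_\pi}=1+\tfrac12\Lambda_1,\qquad
\frac{h_0}{h_\pi}=1+\Lambda_2-\tfrac12\Lambda_1,\qquad
\sqrt{\tfrac38}\,\frac{g_{\eta'}}{g_\pi}=1+\Lambda_3-\tfrac12\Lambda_1.
\end{equation}
Each $\Lambda_i$ depends on the QCD scale, and there are two independent
invariant combinations. Comparison with (\ref{srchiral}) gives a
power-convergent sum rule for each:
\begin{equation}
\Lambda_1-2\Lambda_2=\delta_1,\qquad
\Lambda_1-\Lambda_2-\Lambda_3=\delta_3.
\end{equation}
To this order the gluonic term is the fraction
$\delta_3-\delta_1=\Lambda_2-\Lambda_3$ of the singlet electromagnetic anomaly.
The integrals receive contributions from glueballs and from singlet--octet
differences among excited mesons, both of relative order $1/N_c$.
Eq.~(\ref{chiral}) extends these relations to all orders in $1/N_c$.

\section{Epilogue}

The gluonic term in $\eta'(\eta)\to\gamma\gamma$ is not independent of the rest
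of the pseudoscalar spectrum. It is given by (\ref{main}), which holds on the
mass shell, at $N_c=3$, and with $\eta$--$\eta'$ mixing.

This also gives the conjecture of \cite{Tale} a precise meaning. For massless
quarks, the RG-invariant gluonic term has no subtraction constant and no
perturbative tail. It is small whenever the integrated singlet--octet
differences (\ref{deltas}) are small.

We have not proved that they are numerically small. Pseudoscalar channels are
known to approach their asymptotic behaviour slowly \cite{NSVZ}, and
(\ref{CS}) suggests that the three light poles do not saturate the sum rules
exactly. Determining the three $\e_i$ separately would settle the question.

\end{document}
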